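# Implicit Payment Computation without Star-Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Kleinberg and Slivkins showed that one call to an implementable allocation rule suffices to run a truthful-in-expectation mechanism that almost always has the same outcome. Their transformation needs a linear single-parameter domain, or non-negative types that are star-convex at zero. We give a single-call transformation that needs neither. It applies whenever the types are joined by paths of finite length and the resulting length metric is separable. For smooth nondecreasing valuations that vanish at zero, with any number of parameters, it is individually rational for every realization and has non-negative expected payments.

We also determine how far such results extend. A closed finite-dimensional type space admits bounded-call transformations with arbitrarily small error if and only if it is collinear or rectifiably connected. On these spaces two calls suffice, and one suffices under the separability condition. On type spaces without parallel chords, our form of resampling is forced, separability is necessary for one call, and our payments have the best possible range of finite moments.

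## 1. Introduction

An implementable allocation rule does not come with its payments. These depend on what the rule would have done at bids that nobody submitted, and running the rule again may be expensive or impossible. Babaioff, Kleinberg and Slivkins [2], henceforth BKS, showed that one run is enough. They occasionally shrink a bid, call the rule once, and pay a rebate to the agents whose bids were changed. With $n$ agents and a parameter $\mu$, the mechanism is truthful in expectation and keeps the original outcome with probability at least $1-n\mu$.

Their argument uses the linear structure of the types. In their main theorem, a valuation is a private number from an interval times a public function of the outcome. In the multi-parameter extension, valuations are non-negative and closed under scaling by $[0,1]$. This leaves out costs in a multi-dimensional box, valuations of unit norm, and nonlinear families such as $v(\theta,o)=\log(1+\langle\theta,a(o)\rangle)$. We ask on which domains the theorem is true.

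### 1.1. Our contributions

**A more general transformation.** Call a type space *rectifiably connected* if any two types are joined within it by a path of finite length. Call it *length-separable* if the shortest-path metric has a countable dense set. We give a single-call transformation, with the same agreement probability $1-n\mu$, for all type spaces with these two properties and for all closed subsets of a line (Theorem 4.4). Types may have either sign. In finite dimension, this covers all convex sets, connected open sets and connected $C^1$ submanifolds.

For smooth nondecreasing families $v(\theta,o)$ with $v(0,\cdot)=0$, we also retain the BKS guarantees of individual rationality for every realization and non-negative expected payments. No linearity or single-crossing assumption is needed.

**The exact range of domains.** For closed finite-dimensional type spaces, transformations with arbitrarily small error exist exactly when each type space is collinear or rectifiably connected (Theorem 5.1). The negative half allows any bounded number of calls. For example, there is no such transformation for an additive bidder who values each of two items at $0$ or $1$. The number of calls that a domain requires is therefore $1$, $2$ or $\infty$, and all three values occur.

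**Optimality.** With $k\ge2$ nonlinear parameters, our rebates are unbounded. They have finite $p$-th moments for $p<k/(k-1)$. We show that on type spaces without parallel chords, every single-call transformation with small error has an infinite moment at $p=k/(k-1)$. On these spaces the separability hypothesis is necessary as well (Theorem 6.1). Thus the bounded rebates of BKS, which remain preferable where their transformation applies, cannot be retained in general.

### 1.2. Map of the paper

Section 2 discusses earlier work and Section 3 fixes the model. Section 4 gives the transformation, Section 5 the characterization, and Section 6 the optimality results. Section 7 says what is left open.

## 2. Related work

Archer et al. [1] estimate each agent's payment by one additional call at a random bid. BKS [2, 3] remove the additional calls. Wilkens and Sivan [14] characterize single-call reductions for single-parameter and VCG settings, and prove that the BKS tradeoff between accuracy and payment size is optimal in the worst case. Their results do not address general implementable rules on other domains.

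With additional calls, Dobzinski and Ron [4] handle single-parameter and convex domains. Segal observed that sampling a single agent reduces the number of calls to two (see [2, Section 2.1]), and we use his observation in Section 5.

Our transformation builds on three known ideas:

- Redrawing a bid from a fixed distribution underlies Hartline's Bayesian simplification of BKS [5], where that distribution is the prior.
- Integrating along paths of types goes back to Holmström [7]. Lemma 4.1 is a version of the envelope theorem of Milgrom and Segal [8].
- Estimating a limit by one random term of a telescoping sum is a standard debiasing method [10].

Revenue equivalence theorems such as [6] ask when payments are unique, whereas we ask when they can be sampled. Our lower bound uses Smirnov's decomposition of vector measures into curves [12].

## 3. Preliminaries

**Types and allocation rules.** Let $O$ be a measurable space of outcomes. A *type* is a bounded measurable function $t:O\to\mathbb R$, and $\|t\|$ is its supremum norm. For a lottery $\alpha$ over $O$, we write $t(\alpha)$ for the expected value. Agent $i$ has a set $T_i$ of possible types, with its Borel $\sigma$-algebra, and has quasi-linear utility. An *allocation rule* $A$ is a Markov kernel from $\prod_iT_i$ to $O$. A *call* at $x$ returns an independent sample from $A(x)$.

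A *potential* for a one-agent rule $A$ on $T$ is a function $U:T\to\mathbb R$ with

$$U(t)\ge U(b)+(t-b)(A(b))\qquad\text{for all }t,b\in T.\tag{1}$$

Expected payments $\bar P(b)$ are truthful exactly when $b(A(b))-\bar P(b)$ is a potential. A rule is *implementable* if every section $A(\cdot,x_{-i})$ has a potential. This is equivalent to cycle-monotonicity [11]. Throughout, "truthful" means that truth-telling is a dominant strategy in expectation. A mechanism is *universally individually rational* if a truthful agent's realized utility is never negative.

**Reductions.** An *$N$-call reduction* is a randomized procedure that receives the bids, makes at most $N$ adaptive calls, implements the outcome of the first call, and charges payments $P_i$ based on what it has seen. It may depend on the domain, but it has no other access to $A$. For every implementable $A$, the payments must be integrable and the mechanism must be truthful.

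We assume that all quantities are measurable for fixed bids, and that the first query is jointly measurable in the bids and the random seed. The *error* of a reduction is the supremum, over implementable $A$ and bid vectors $b$, of the total variation distance between its outcome distribution and $A(b)$.

**Paths.** A *path of length $\ell$* in $T$ is a family of types $(\gamma_s)_{s\in[0,\ell]}$ with two properties:

- $\|\gamma_s-\gamma_{s'}\|\le|s-s'|$ for all $s,s'$.
- For almost every $s$, we have $\gamma_s\in T$ and the derivative $\dot\gamma_s(o)$ exists for all $o$.

For $t,t'\in T$, let $\rho(t,t')\in[0,\infty]$ be the infimum length of a path from $t$ to $t'$. This is an extended metric, and $\rho(t,t')\ge\|t-t'\|$. We call $T$ *rectifiably connected* if $\rho$ is finite, and *length-separable* if $T$ has a countable $\rho$-dense subset.

In finite dimension, every countable union of Lipschitz images of convex subsets of Euclidean spaces is length-separable.

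## 4. The generic transformation

We replace each bid, with probability $\mu$, by a random type whose law does not depend on the bid. This branch contributes the same value whatever the agent reports, so it needs no payments of its own. It is used only to estimate the payments for the other branch. The task is to find one sampling distribution that serves all possible bids.

### 4.1. Estimating potentials by oblivious sampling

**Lemma 4.1.** *Let $U$ be a potential for $A$. Then $U$ is $1$-Lipschitz, and every path $\gamma$ with endpoints in $T$ satisfies*

$$U(\gamma_\ell)-U(\gamma_0)=\int_0^\ell\dot\gamma_s(A(\gamma_s))\,ds.$$

*Proof.* Extend $U$ to all types by $U(t)=\sup_{b\in T}\{U(b)+(t-b)(A(b))\}$. By (1) this agrees with $U$ on $T$. It is $1$-Lipschitz, being a supremum of $1$-Lipschitz functions.

For almost every $s$, the function $s'\mapsto U(\gamma_{s'})-\gamma_{s'}(A(\gamma_s))$ is minimized at $s'=s$, and both of its terms are differentiable there. For the second term this follows from dominated convergence. The two derivatives are therefore equal, and integrating proves the formula. ∎

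**Definition 4.2.** An *oblivious estimator* for $T$, rooted at $r\in T$, consists of a random seed $\omega$, a random type $z(\omega)\in T$, and measurable functions $\psi_b(\omega,o)$ and $W_b(\omega)$ for each $b\in T$, such that:

1. $\psi_r=0$, $|\psi_b(\omega,o)|\le W_b(\omega)$, and $L_b:=\mathbb E W_b<\infty$.
2. For every implementable one-agent rule $A$, if $o\sim A(z(\omega))$, then $b\mapsto\mathbb E\,\psi_b(\omega,o)$ is a potential for $A$.

**Proposition 4.3.** *Fix $r\in T$. An oblivious estimator rooted at $r$ exists in each of the following cases.*

*(a) $T$ is rectifiably connected and length-separable. Here $L_b\le2\rho(r,b)$.*

*(b) $T$ is a closed subset of a line. Here $L_b=\|b-r\|$.*

*Proof.* We may assume $|T|>1$.

(a) Let $Q\ni r$ be countable and $\rho$-dense. For each ordered pair $e=(q,q')$ of distinct points of $Q$, fix a path $\gamma^e$ from $q$ to $q'$ of length $\ell_e\le\frac43\rho(q,q')$. Fix weights $w_e>0$ with sum $1$. The seed is $\omega=(e,s)$, where $e$ has probability $w_e$ and $s$ is uniform on $[0,\ell_e]$. Put $z(\omega)=\gamma^e_s$, discarding the null set of exceptional times.

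Given $b$, let $q_0=r$ and choose $q_j\in Q$ with $\rho(q_j,b)\le2^{-j-2}\rho(r,b)$ for $j\ge1$. Let $n_b(e)$ count the indices $j$ with $(q_j,q_{j+1})=e$. By the triangle inequality,

$$\sum_e n_b(e)\ell_e\le\tfrac43\cdot\tfrac32\,\rho(r,b)=2\rho(r,b).$$

Define

$$W_b(\omega)=n_b(e)\ell_e/w_e,\qquad \psi_b(\omega,o)=W_b(\omega)\,\dot\gamma^e_s(o).$$

Then $L_b\le2\rho(r,b)$. For any potential $U$, Lemma 4.1 and absolute convergence give

$$\mathbb E\psi_b=\sum_{j\ge0}\big(U(q_{j+1})-U(q_j)\big)=U(b)-U(r).$$

(b) Write $T=\{r+\theta e:\theta\in C\}$, with $\|e\|=1$ and $C\subset\mathbb R$ closed. Let $\sigma(s)$ be the point of $C$ nearest to $s$, breaking ties downward. Draw $s$ from an everywhere positive density $f$, and put $z=r+\sigma(s)e$. For $b=r+\theta e$, let

$$W_b=\mathbf 1[s\text{ lies strictly between }0\text{ and }\theta]/f(s),\qquad \psi_b=\operatorname{sign}(\theta)\,W_b\,e(o).$$

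By (1), $g(\theta)=e(A(r+\theta e))$ is nondecreasing on $C$. So $g\circ\sigma$ is a nondecreasing extension of $g$, and $\mathbb E\psi_b=\int_0^\theta g(\sigma(s))\,ds$ is a potential. ∎

### 4.2. The transformation

Suppose that each agent has an oblivious estimator, and fix $\mu\in(0,1)$. We omit the agent's index from $\psi$, $W$ and $L$.

> **Mechanism 1.**
> 1. Collect the bids $b$.
> 2. Independently for each agent $i$, draw a seed $\omega_i$ and an independent bit $\chi_i$ with $\Pr[\chi_i=1]=\mu$. Put $x_i=b_i$ if $\chi_i=0$, and $x_i=z_i(\omega_i)$ otherwise.
> 3. Call $A$ at $x$ and implement the outcome $o$.
> 4. Charge agent $i$ the amount $P_i=b_i(o)$ if $\chi_i=0$, and $P_i=-\frac{1-\mu}{\mu}\psi_{b_i}(\omega_i,o)$ otherwise.

**Theorem 4.4.** *Suppose that each $T_i$ has an oblivious estimator. In particular, each may be rectifiably connected and length-separable, or a closed subset of a line. For every implementable $A$, Mechanism 1 has the following properties.*

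*(a) It makes one call and is truthful. Moreover, $\mathbb E|P_i|\le\|b_i\|+L_{b_i}$.*

*(b) The call is made at the submitted bids with probability at least $(1-\mu)^n\ge1-n\mu$.*

*(c) If agent $i$ has non-negative types and her root is the zero type, then her expected payment and her expected truthful utility are non-negative. If also $\psi_b\ge0$ for all $b\in T_i$, the mechanism is universally individually rational for her.*

*(d) For types of any sign, suppose that $B=\sup_{b\in T_i}\|b\|$ and $D=\sup_{b\in T_i}L_b$ are finite. Then a subsidy of expected size $(1-\mu)D+\mu B$ makes the mechanism universally individually rational for agent $i$, and preserves truthfulness.*

By Proposition 4.3(a), part (d) applies to every length-separable space of finite $\rho$-diameter. Also, the mechanism sees only the outcome of its call. So if $A$ is implementable for each realization of nature's randomness, the conclusions hold for each such realization, as in the ex-post guarantees of BKS.

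*Proof.* Part (b) and the bound on $\mathbb E|P_i|$ are immediate. Condition on $x_{-i}$, whose law does not depend on $b_i$. Write $A$ for the resulting one-agent rule and $U$ for the potential computed by the estimator. A type $t$ that bids $b$ has expected utility

$$(1-\mu)\big[(t-b)(A(b))+U(b)\big]+\mu\,\mathbb E\,t(A(z_i)).\tag{2}$$

The last term does not depend on $b$. By (1), the bracket is maximized at $b=t$. This proves (a).

In (c) we have $U(0)=0$, so (1) gives $0\le b(A(0))\le U(b)\le b(A(b))$. Hence the expected payment $(1-\mu)[b(A(b))-U(b)]$ is non-negative, and so is (2) at $b=t$. The realized truthful utility is either $0$ or $t(o)+\frac{1-\mu}{\mu}\psi_t(\omega_i,o)$, which proves the second claim.

For (d), pay the agent the additional amount

$$(1-\mu)(D-L_b)+\chi_i\Big(B+\tfrac{1-\mu}{\mu}W_b(\omega_i)\Big).$$

Its expectation is $(1-\mu)D+\mu B$ for every bid, so incentives are unchanged. The realized truthful utility is non-negative because $D\ge L_b$, $b(o)+B\ge0$ and $\psi_b+W_b\ge0$. ∎

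### 4.3. An explicit transformation for parametric valuations

Let $T=\{v(\theta,\cdot):\theta\in[0,1]^k\}$, where $v$ is differentiable in $\theta$ and $\|\nabla_\theta v\|_1\le L$. Fix one parameter for each type, and use $\theta=0$ for the root $v(0,\cdot)$.

**Proposition 4.5.** *There is an oblivious estimator with $L_b\le L$ and the following properties. If $k=1$, then $W_b\le L$. If $k\ge2$, then $\sup_b\mathbb EW_b^p<\infty$ for all $1\le p<k/(k-1)$. If $v$ is nondecreasing in each coordinate of $\theta$, then $\psi_b\ge0$.*

So if $v$ is nondecreasing and $v(0,\cdot)=0$, all of Theorem 4.4(a)–(c) holds with no subsidy. For $k=1$, the agent is never paid more than $L(1/\mu-1)$.

*Proof.* Images of line segments are paths after rescaling time, so Lemma 4.1 applies to them. For $k=1$, draw $u$ uniformly from $[0,1]$. Put $z=v(u,\cdot)$ and $\psi_\theta=\mathbf 1[u<\theta]\,\partial_\theta v(u,o)$.

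For $k\ge2$, fix binary expansions of the coordinates of $\theta$, writing $1=0.11\ldots$. Let $\theta^{(j)}$ be the truncation to $j$ digits. Draw three things:

- a level $j\ge1$, with probability $w_j=4/(j(j+1)(j+2))$;
- a uniform point $\zeta\in\{0,2^{-j},\dots,1-2^{-j}\}^k$;
- a uniform point $u$ on the segment from $\zeta'$ to $\zeta$, where $\zeta'$ is obtained from $\zeta$ by deleting the $j$-th digits.

Put $z=v(u,\cdot)$ and

$$\psi_\theta=\frac{2^{jk}}{w_j}\,\mathbf 1[\zeta=\theta^{(j)}]\,\langle\nabla_\theta v(u,o),\zeta-\zeta'\rangle,\qquad W_\theta=\frac{L\,2^{j(k-1)}}{w_j}\,\mathbf 1[\zeta=\theta^{(j)}].$$

Writing a potential $U$ as a function of the parameter, we get

$$\mathbb E\psi_\theta=\sum_{j\ge1}\big(U(\theta^{(j)})-U(\theta^{(j-1)})\big)=U(\theta)-U(0).$$

Furthermore, $\mathbb EW_\theta^p=L^p\sum_jw_j^{1-p}\,2^{j(p(k-1)-k)}$. This equals $L$ for $p=1$ and is finite for $p<k/(k-1)$. The last claim holds because $\zeta\ge\zeta'$ coordinatewise. ∎

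## 5. A characterization of the domains

From now on the agents have *dot-product valuations*. A type is a vector $t$ in a Borel set $T\subset\mathbb R^d$, and $t(o)=\langle t,a(o)\rangle$. The map $a:O\to\mathbb R^d$ is bounded and measurable, and its image lies in no affine hyperplane. The last condition says that distinct types do not differ merely by a constant. Both $d$ and $a$ may depend on the agent.

The supremum norm is now equivalent to the Euclidean norm. So, up to rescaling time, a path is a Lipschitz curve that lies in $T$ at almost all times.

**Theorem 5.1.** *Consider dot-product valuations, where each $T_i$ that lies in a line is closed or is an interval. The following are equivalent.*

*(i) Every $T_i$ is collinear or rectifiably connected.*

*(ii) There is a two-call reduction with error $0$.*

*(iii) For every $\varepsilon>0$ there are an integer $N$ and an $N$-call reduction with error at most $\varepsilon$.*

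*If every non-collinear $T_i$ is length-separable, these are also equivalent to:*

*(iv) For every $\varepsilon>0$ there is a single-call reduction with error at most $\varepsilon$.*

The main work is to show that (iii) implies (i). We first extract from any reduction a payment formula that is linear in the allocation rule. We then show that such a formula cannot cross a gap in a non-collinear type space. Finally, we turn the formula into a unit flow between any two types, and the flow into a path.

Fix an agent $i$ and the other agents' bids, and write $T=T_i$ and $P=P_i$.

### 5.1. Linearizing a reduction

A *field* is a bounded Borel map $F:T\to\mathbb R^d$. A potential for $F$ is a function $U$ with $U(t)\ge U(b)+\langle t-b,F(b)\rangle$ for all $t,b$. For $v\in\mathbb R^d$, let $\mathcal G_v$ be the convex cone of bounded Borel functions $g:T\to\mathbb R$ such that $\langle v,b\rangle<\langle v,t\rangle$ implies $g(b)\le g(t)$.

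Given a reduction, let $K_b$ be the law of the $i$-th coordinate of the first query when agent $i$ bids $b$. Write $KF(b)=\int F\,dK_b$.

**Lemma 5.2.** *Every $N$-call reduction with error at most $\varepsilon$ satisfies the following.*

*(a) $K_b(\{b\})\ge1-2d\varepsilon$ for all $b$.*

*(b) There are finite $\mathbb R^d$-valued measures $\pi_b$ on $T$ such that*

$$U_F(b):=\langle b,KF(b)\rangle-\int\langle F,d\pi_b\rangle$$

*is a potential for $KF$ whenever the field $F$ has a potential.*

*(c) If $g\in\mathcal G_v$, then the field $gv$ has a potential and $Kg\in\mathcal G_v$.*

*Proof.* Choose outcomes $o_0,\dots,o_d$ whose vectors $a(o_j)$ are affinely independent, and let $\bar a$ be the average of these vectors.

(a) Let $v=a(o_j)-a(o_0)$ with $j\ge1$. Consider the rule that returns $o_j$ if $\langle v,x_i-b\rangle>0$ and $o_0$ otherwise. It is implemented by a posted price, and it returns $o_0$ at $b$. So $K_b$ gives mass at most $\varepsilon$ to this open half-space. Exchanging $o_0$ and $o_j$ handles the opposite half-space. These $2d$ half-spaces cover $\mathbb R^d\setminus\{b\}$.

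(b) Barycentric coordinates give vectors $\xi_j$ with sum zero such that

$$\bar a+y=\sum_{j=0}^d\frac{1+\langle\xi_j,y\rangle}{d+1}\,a(o_j)\qquad(y\in\mathbb R^d).$$

For a field $F$ and small $\delta\ge0$, let $A_\delta(x)$ return $o_j$ with probability $(1+\delta\langle\xi_j,F(x_i)\rangle)/(d+1)$. Its mean allocation is $\bar a+\delta F(x_i)$, and it ignores the other agents. So it is implementable if $F$ has a potential. The rule $A_0$ is a constant uniform lottery.

Assume without loss that exactly $N$ calls are made. Let $Z_l$ be the $i$-th coordinate of query $l$, and let $o_{J_l}$ be the answer. Write $\mathbb E_{0,b}$ for expectation under rule $A_0$ and bid $b$. The expected payment under $A_\delta$ is

$$\bar P_\delta(b)=\mathbb E_{0,b}\Big[P\prod_{l=1}^N\big(1+\delta\langle\xi_{J_l},F(Z_l)\rangle\big)\Big].\tag{3}$$

This is a polynomial in $\delta$. Its linear coefficient is $\int\langle F,d\pi_b\rangle$, where

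$$\pi_b(S)=\mathbb E_{0,b}\Big[P\sum_{l=1}^N\xi_{J_l}\mathbf 1[Z_l\in S]\Big].\tag{4}$$

This measure is finite because $P$ is integrable, and it does not depend on $F$.

Truthfulness under $A_0$ forces $\bar P_0$ to be constant. If $F$ has a potential, truthfulness under $A_\delta$ gives

$$\delta\langle t,KF(t)\rangle-\bar P_\delta(t)\ge\delta\langle t,KF(b)\rangle-\bar P_\delta(b).$$

Add $\bar P_0$ to both sides, divide by $\delta$, and let $\delta\downarrow0$. The result is $U_F(t)\ge U_F(b)+\langle t-b,KF(b)\rangle$.

(c) Put $\bar g(s)=\sup\{g(t):\langle v,t\rangle<s\}$, with value $\inf g$ if the set is empty. Then $\bar g(s)\le g(b)$ for $s\le\langle v,b\rangle$, and $\bar g(s)\ge g(b)$ for $s>\langle v,b\rangle$. So $t\mapsto\int_0^{\langle v,t\rangle}\bar g$ is a potential for $gv$.

By (b), the field $(Kg)v$ has a potential. Adding its inequalities for $(t,b)$ and $(b,t)$ gives $(Kg(t)-Kg(b))\langle v,t-b\rangle\ge0$. ∎

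### 5.2. Gaps cannot be crossed

Let $\mathcal C$ be the cone of smooth convex functions on $\mathbb R^d$ with bounded gradient, and let $\mathcal F=\mathcal C-\mathcal C$. Adding a large multiple of $\sqrt{1+|u|^2}$ shows that $\mathcal F$ contains every function in $C_c^\infty(\mathbb R^d)$.

On two types, incentive constraints leave a range of possible payments. The next lemma shows that a third type off their line removes this freedom, if payments must be chosen linearly.

**Lemma 5.3.** *Let $x,y,z\in\mathbb R^d$ be non-collinear. For $j\ge1$ and $b\in\{x,y,z\}$, let $V_b^j$ be a linear functional on $\mathcal F$. Suppose that for all $f\in\mathcal C$ and $b,t\in\{x,y,z\}$,*

$$\liminf_j\big(V_t^j(f)-V_b^j(f)\big)\ge\langle\nabla f(b),t-b\rangle.\tag{5}$$

*Then $V_y^j(f)-V_x^j(f)\to f(y)-f(x)$ for every $f\in\mathcal F$.*

*Proof.* For distinct $b,t\in\{x,y,z\}$, let $I=[b,t]$ and define

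$$E_{bt}(f)=\limsup_j\big|V_t^j(f)-V_b^j(f)-f(t)+f(b)\big|,\qquad \Delta(f)=\langle\nabla f(t)-\nabla f(b),t-b\rangle.$$

Let $f\in\mathcal C$. The number $f(t)-f(b)$ lies between $\langle\nabla f(b),t-b\rangle$ and $\langle\nabla f(t),t-b\rangle$. By (5), so do the upper and lower limits of $V_t^j(f)-V_b^j(f)$. Hence $E_{bt}\le\Delta$ on $\mathcal C$, and $E_{bt}$ is a finite seminorm on $\mathcal F$.

*Step 1: if $f\in\mathcal F$ is convex near $I$, then $E_{bt}(f)\le\Delta(f)$.*

Write $I_r$ for the open $r$-neighborhood of $I$, and choose $r$ so that $f$ is convex on $I_{2r}$. Let $\phi:\mathbb R\to\mathbb R$ be smooth and Lipschitz, with $\phi=0$ on $(-\infty,0]$ and $\phi''>0$ on $(0,\infty)$. The function

$$w(u)=\int_{|v|=1}\phi\Big(\langle v,u\rangle-\max_{u'\in I}\langle v,u'\rangle-r\Big)\,dv$$

belongs to $\mathcal C$ and vanishes on $I_r$. Its Hessian is positive definite wherever $\operatorname{dist}(u,I)>r$.

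Write $f=f_1-f_2$ with $f_1,f_2\in\mathcal C$, and take $\kappa\in C_c^\infty$ equal to $1$ on $I_{2r}$. Put $w_1=(1-\kappa)f_2+Mw$ with $M>0$. Both $w_1$ and $f+w_1$ have positive semidefinite Hessians on $I_{2r}$ and outside the support of $\kappa$. For large $M$, the same holds on the compact set that remains. Thus both functions lie in $\mathcal C$. Since $w_1=0$ near $I$,

$$E_{bt}(f)\le E_{bt}(f+w_1)+E_{bt}(w_1)\le\Delta(f).$$

*Step 2: if $f\in\mathcal F$ is affine along $I$, then $E_{bt}(f)=0$.*

Choose affine coordinates $(s,u')$ in which $I=[0,1]\times\{0\}$. Given $\eta>0$, take $g\in C_c^\infty$ equal to $\eta s^2+M|u'|^2$ near $I$. On $I$ we have $\partial_s^2f=0$, and the other second derivatives of $f$ are bounded. So for large $M$ the Hessian of $f+g$ is positive definite on $I$, and hence near $I$. Step 1 gives

$$E_{bt}(f)\le\Delta(f+g)+\Delta(g)=4\eta,$$

and $\eta$ is arbitrary.

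*Step 3: general $f\in\mathcal F$.*

There is a smooth $h:\mathbb R\to\mathbb R$ with

$$f(x+s(y-x))=(1-s)f(x)+sf(y)+s(1-s)h(s).$$

Let $\alpha,\beta$ be affine functions whose values at $(x,y,z)$ are $(1,0,0)$ and $(0,1,0)$. Take $g\in C_c^\infty$ equal to $\alpha\beta\,h(\beta)$ on the triangle $xyz$. Then $f-g$ is affine along $[x,y]$, and $g$ vanishes on $[x,z]$ and $[z,y]$. By Step 2,

$$E_{xy}(f)\le E_{xy}(f-g)+E_{xz}(g)+E_{zy}(g)=0.\qquad∎$$

Say that $T$ has a *gap* if it misses an open slab $\{u:s<\langle v,u\rangle<s'\}$, with $s<s'$, and has points on both sides of it. Every finite set with at least two points has a gap.

**Proposition 5.4.** *Suppose that $T$ is not collinear and has a gap.*

*(a) There is $\varepsilon_0>0$ such that, for every $N$, every $N$-call reduction has error at least $\varepsilon_0$.*

*(b) For each fixed $N$, the error stays bounded away from zero even if the reduction may choose an arbitrary outcome after seeing the answers.*

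*Proof.* Take $x,y\in T$ on opposite sides of the slab, and $z\in T$ off their line. Let $f$ be a smooth function of $\langle v,\cdot\rangle$ that is $0$ on one side of the slab and $1$ on the other. Adding a large multiple of $\sqrt{1+\langle v,\cdot\rangle^2}$ shows that $f\in\mathcal F$. We have $\nabla f=0$ on $T$, yet $f(x)\ne f(y)$.

Suppose there are reductions, indexed by $j$, with errors $\varepsilon_j\to0$. To contradict Lemma 5.3, it suffices to find linear functionals that satisfy (5) and depend only on the gradient on $T$.

(a) Put $V_b^j(g)=U^j_{\nabla g}(b)$. For $g\in\mathcal C$, the field $\nabla g$ has potential $g$. So (5) follows from Lemma 5.2(a) and (b).

(b) Form the rule $A_\delta$ from the field $F=\nabla g$. Let $u_b^j(\delta)$ be the expected utility of a truthful type $b$ under this rule. As in (3), it is a polynomial of degree at most $N$. Its linear coefficient is linear in $F$, and we take it as $V_b^j(g)$.

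For $g\in\mathcal C$ and $\delta$ in a fixed interval $[0,\delta_0]$, truthfulness and the error bound give

$$\langle\bar a+\delta F(b),t-b\rangle-O(\varepsilon_j)\le u_t^j(\delta)-u_b^j(\delta)\le\langle\bar a+\delta F(t),t-b\rangle+O(\varepsilon_j).$$

So the polynomials $u_t^j-u_b^j$ form a bounded sequence in a finite-dimensional space. Every limit point satisfies these inequalities without error terms, and with equality at $\delta=0$. Its linear coefficient is therefore at least $\langle F(b),t-b\rangle$. This proves (5). ∎

### 5.3. From payments to paths

If the error is at most $\varepsilon<1/(4d)$, then by Lemma 5.2(a) the operator $R=\mathrm{Id}-K$ has norm at most $4d\varepsilon<1$ on bounded Borel functions. So $K^{-1}=\sum_{l\ge0}R^l$ is given by a signed kernel of bounded total variation. For distinct $x,y\in T$, the formula

$$\int\langle F,dm\rangle=U_{K^{-1}F}(y)-U_{K^{-1}F}(x)\tag{6}$$

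therefore defines a finite $\mathbb R^d$-valued measure $m$ on $T$.

**Lemma 5.5.** *If $T$ has no gap, then $\int\langle\nabla f,dm\rangle=f(y)-f(x)$ for all $f\in C_c^\infty(\mathbb R^d)$.*

*Proof.* Fix $v$ with $\langle v,y-x\rangle>0$, and write $\tau=\langle v,\cdot\rangle$. Since there is no gap, we can fix a sequence of chains $x=t_0,\dots,t_J=y$ in $T$, along which $\tau$ increases and whose largest $\tau$-increment tends to zero.

For $g\in\mathcal G_v$, every potential $U$ for $gv$ satisfies

$$\sum_l g(t_l)\,\tau(t_{l+1}-t_l)\le U(y)-U(x)\le\sum_l g(t_{l+1})\,\tau(t_{l+1}-t_l).$$

The two sums differ by at most $g(y)-g(x)$ times the largest increment. So the left sums converge to a limit $\Lambda(g)$, which equals $U(y)-U(x)$ for every such $U$. The same limit defines a linear functional on $\mathcal G_v-\mathcal G_v$, with $|\Lambda(g)|\le\tau(y-x)\sup|g|$.

By Lemma 5.2, the space $\mathcal G_v-\mathcal G_v$ is invariant under $K$ and $R$, and each of its members $h$ satisfies

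$$U_{hv}(y)-U_{hv}(x)=\Lambda(Kh).$$

Given $g\in\mathcal G_v$, apply this to $h=\sum_{l<M}R^lg$, for which $Kh=g-R^Mg$. Letting $M\to\infty$ gives $\int g\,\langle v,dm\rangle=\Lambda(g)$.

Now take $g=\mathbf 1[\tau>s]$ for all $s\in\mathbb R$. We find that the image of the signed measure $\langle v,m\rangle$ under $\tau$ is Lebesgue measure on $[\tau(x),\tau(y)]$. This proves the claimed identity for $f=e^{\mathrm i\langle v,\cdot\rangle}$. Conjugation and continuity extend it to all $v$, and Fourier inversion extends it to $C_c^\infty$. ∎

We use the following special case of Smirnov's theorem [12, Theorem C]; see also [9]. Here $\mathcal H^1$ denotes length measure.

**Theorem 5.6 (Smirnov).** *Let $x\ne y$, and let $m$ be a finite $\mathbb R^d$-valued Borel measure with $\int\langle\nabla f,dm\rangle=f(y)-f(x)$ for all $f\in C_c^\infty(\mathbb R^d)$. Then there is a probability measure $\eta$ on simple rectifiable curves from $x$ to $y$ such that*

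$$\int\mathcal H^1(\gamma\cap S)\,d\eta(\gamma)\le|m|(S)\qquad\text{for every Borel }S\subset\mathbb R^d.\tag{7}$$

*Proof of Theorem 5.1.* (iii) ⇒ (i). Let $T=T_i$ be non-collinear. By Proposition 5.4(a) it has no gap. Take a reduction with error below $1/(4d)$ and distinct $x,y\in T$, and apply Lemma 5.5 and Theorem 5.6. Taking $S=\mathbb R^d\setminus T$ in (7) shows that $\eta$-almost every curve has zero length outside $T$. Parametrized by arc length, such a curve is a path in $T$ from $x$ to $y$.

(i) ⇒ (ii). Fix roots $r_i\in T_i$. Implement $o\sim A(b)$ and charge every agent her reported value $b_i(o)$. Then choose one agent $i$ uniformly at random and pay her a rebate, as follows.

- If $T_i$ is rectifiably connected, fix a path $\gamma$ of length $\ell$ from $r_i$ to $b_i$. Draw $s$ uniformly from $[0,\ell]$, call $o'\sim A(\gamma_s,b_{-i})$, and pay $n\ell\,\dot\gamma_s(o')$. Pay nothing if $b_i=r_i$.
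- Otherwise $T_i$ is closed and collinear. Using Proposition 4.3(b), call $o'\sim A(z(\omega),b_{-i})$ and pay $n\psi_{b_i}(\omega,o')$.

By Lemma 4.1 and Proposition 4.3, each agent's expected rebate is a potential for $A(\cdot,b_{-i})$. So the mechanism is truthful.

Clearly (ii) and (iv) each imply (iii). Under the separability assumption, (i) implies (iv) by Theorem 4.4. ∎

**Remark 5.7.** If the mechanism may discard the answer to its call, then (i) alone gives a single call. With probability $1-\varepsilon$, make only the first call above and charge the reported values. Otherwise make only the second call, implement a fixed outcome, and pay the rebate multiplied by $(1-\varepsilon)/\varepsilon$. Expected utility is $1-\varepsilon$ times that of the two-call mechanism, plus a term independent of the bid. This option is not available when calling the rule means carrying it out, as with online allocation rules.

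## 6. Optimality of the transformation

Call $T\subset\mathbb R^d$ *generic* if it has at least three points and no two distinct pairs of its points span parallel lines (equal lines count as parallel). In particular, a generic set is not collinear.

**Theorem 6.1.** *Let $T$ be closed, generic and rectifiably connected. Consider any single-call reduction with error below $1/(4d)$.*

*(a) The resampling is oblivious: $K_b=c\,\delta_b+\nu$, where the constant $c>0$ and the non-negative measure $\nu$ do not depend on $b$.*

*(b) $T$ is length-separable.*

*(c) If $T$ is a bi-Lipschitz image of $[0,1]^k$ with $k\ge2$, then under the constant rule $A_0$ we have $\mathbb E|P|^{k/(k-1)}=\infty$ for almost every bid.*

In (c), "almost every" refers to the image $\lambda$ of Lebesgue measure on the cube.

*Proof.* (a) Fix distinct $x,y\in T$, a vector $v\perp y-x$, and a bounded continuous nondecreasing function $\phi$. For $s>0$ put $v^\pm=v\pm s(y-x)$. Lemma 5.2(c) gives

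$$\int\phi(\langle v^+,\cdot\rangle)\,d(K_y-K_x)\ \ge\ 0\ \ge\int\phi(\langle v^-,\cdot\rangle)\,d(K_y-K_x).$$

Letting $s\to0$ shows that $\langle v,\cdot\rangle$ has the same law under $K_x$ and $K_y$. By the Cramér–Wold theorem, the two measures have the same orthogonal projection along $y-x$.

Since $T$ is generic, this projection identifies no points of $T$ except $x$ and $y$. So the measures agree on compact subsets of $T\setminus\{x,y\}$, and hence on its Borel subsets. Thus $K_x-K_y=c_{xy}(\delta_x-\delta_y)$ for some $c_{xy}=c_{yx}$.

Summing around a triangle gives $c_{xy}=c_{yz}$, so all these constants equal one number $c$. By Lemma 5.2(a), $K_x(\{x\})>\frac12>K_y(\{x\})$, so $c>0$. The measure $\nu=K_b-c\,\delta_b$ does not depend on $b$. It is non-negative away from each $b$, and hence everywhere.

*An inequality for (b) and (c).* By (a), $K^{-1}F=(F-\int F\,d\nu)/c$. For a constant field $e$, Lemma 5.2(b) gives $U_e(y)-U_e(x)=\langle e,y-x\rangle$. Substituting in (6),

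$$c\int\langle F,dm\rangle=c\langle y,F(y)\rangle-c\langle x,F(x)\rangle+\int\langle F,d(\pi_x-\pi_y)\rangle.$$

So $cm=\pi_x-\pi_y$ off $\{x,y\}$, where also $K_x=K_y=\nu$. Put $h_b(z)=\mathbb E_{0,b}[\,|P|\mid Z_1=z\,]$. By (4), $|\pi_b|$ is at most a constant times $h_bK_b$.

A rectifiably connected set has no gap, so Lemma 5.5 and Theorem 5.6 apply. Since single points have zero length, (7) yields a constant $C$ with

$$\int\mathcal H^1(\gamma\cap S)\,d\eta(\gamma)\le C\int_S(h_x+h_y)\,d\nu\qquad\text{for all Borel }S.\tag{8}$$

As $T$ is closed, $\eta$-almost every curve lies entirely in $T$.

(b) By the Arzelà–Ascoli theorem, each ball $\{t\in T:\rho(t,y)\le s\}$ is closed in $\mathbb R^d$. For $s>0$, every simple rectifiable curve in $T$ from $x$ to $y$ has positive length in this ball. By (8), the ball has positive $\nu$-measure. This holds for every $y$, and $\nu$ is finite, so every disjoint family of such balls is countable. The union over $j$ of maximal $1/j$-separated sets is therefore countable and $\rho$-dense.

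(c) Let $p=k/(k-1)$, and let $B_j(y)$ be the Euclidean ball of radius $2^{-j}$ about $y$. The bi-Lipschitz assumption gives $\lambda(B_j(z))=O(2^{-jk})$ uniformly in $z$. By Fubini's theorem, $\int\nu(B_j(y))\,d\lambda(y)=O(2^{-jk})$. By Fatou's lemma, almost every $y$ satisfies

$$\liminf_j\,2^{jk}\nu(B_j(y))<\infty.\tag{9}$$

Take such a $y$ and any $x\ne y$. For large $j$, every curve from $x$ to $y$ has length at least $2^{-j-1}$ in the shell $S_j=B_j(y)\setminus B_{j+1}(y)$. By (8) and Hölder's inequality,

$$2^{-j-1}\le C\Big(\int_{S_j}(h_x+h_y)^p\,d\nu\Big)^{1/p}\nu(S_j)^{1/k}.$$

By (9), the integral is bounded below by a positive constant for infinitely many $j$. The shells are disjoint, so $h_x$ and $h_y$ cannot both belong to $L^p(\nu)$. Thus at most one $y$ satisfying (9) has $h_y\in L^p(\nu)$. Finally, Jensen's inequality and $K_y\ge\nu$ give $\mathbb E_{0,y}|P|^p\ge\int h_y^p\,d\nu$. ∎

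Theorems 4.4, 5.1 and 6.1(b) together show that, among closed generic type spaces, single-call reductions with arbitrarily small error exist exactly for those that are rectifiably connected and length-separable.

**Example 6.2.** Let $\Phi:[0,1]^k\to\mathbb R^d$ list the monomials of degrees $1$, $2$ and $3$, and regard $\Phi(\theta)$ as an additive valuation for $d$ items. The map $\Phi$ is bi-Lipschitz. Given four distinct parameters, some product of three affine functions vanishes at any chosen three but not at the fourth. So any four points of the image are affinely independent, and the image is generic. Hence the exponent $k/(k-1)$ in Proposition 4.5 is sharp, even for nondecreasing polynomial valuations that vanish at zero.

Now let $k=2$, let $\Gamma$ be the Cantor set, and put

$$T=\Phi\big((\Gamma\times[0,1])\cup([0,1]\times\{0\})\big).$$

This set is compact, generic and rectifiably connected. It is not length-separable, because the uncountably many points $\Phi(s,1)$, $s\in\Gamma$, have mutual $\rho$-distances bounded away from zero. So this domain requires exactly two calls.

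## 7. Open questions

**One call or two.** We have not determined which of the two is needed when a rectifiably connected type space is neither length-separable nor generic. One call can suffice there: the BKS transformation covers star-convex sets with uncountably many separate rays.

**Bounded rebates.** These are achievable for the star-convex domains of BKS and for the one-parameter families of Proposition 4.5. They are impossible for the generic surfaces of Theorem 6.1(c). Which domains allow them?

**Deterministic rules and infinite dimension.** Our lower bounds use randomized allocation rules and finite-dimensional types. A reduction that only has to handle deterministic rules may exist on more domains. In infinite dimension we have only the sufficient conditions.

## References

[1] A. Archer, C. Papadimitriou, K. Talwar and É. Tardos. An approximate truthful mechanism for combinatorial auctions with single parameter agents. *Internet Mathematics* 1, 2004.

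[2] M. Babaioff, R. Kleinberg and A. Slivkins. Truthful mechanisms with implicit payment computation. *Journal of the ACM* 62(2), 2015. arXiv:1004.3630.

[3] M. Babaioff, R. Kleinberg and A. Slivkins. Multi-parameter mechanisms with implicit payment computation. *ACM EC*, 2013. arXiv:1302.4138.

[4] S. Dobzinski and S. Ron. The communication complexity of payment computation. *STOC*, 2021. arXiv:2012.14623.

[5] J. Hartline. *Approximation in Economic Design*. Book draft, 2012.

[6] B. Heydenreich, R. Müller, M. Uetz and R. Vohra. Characterization of revenue equivalence. *Econometrica* 77, 2009.

[7] B. Holmström. Groves' scheme on restricted domains. *Econometrica* 47, 1979.

[8] P. Milgrom and I. Segal. Envelope theorems for arbitrary choice sets. *Econometrica* 70, 2002.

[9] E. Paolini and E. Stepanov. Decomposition of acyclic normal currents in a metric space. *Journal of Functional Analysis* 262, 2012. arXiv:1303.5664.

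[10] C.-H. Rhee and P. Glynn. Unbiased estimation with square root convergence for SDE models. *Operations Research* 63, 2015.

[11] J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16, 1987.

[12] S. K. Smirnov. Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional currents. *St. Petersburg Mathematical Journal* 5, 1994.

[13] I. Segal. Personal communication, 2010, as reported in [2, Section 2.1].

[14] C. Wilkens and B. Sivan. Single-call mechanisms. *ACM EC*, 2012. arXiv:1011.6134.
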